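\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sK}{\mathsf K}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Commutative currents and the wheel condition]
{Commutative currents in deformed $W_k$ minimal models and the wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A^k_{k+s,k+r}$ be the extension of the $(k+s,k+r)$ minimal model of the $W_k$ algebra by a boson and two abelian currents $e(z),f(z)$. Feigin, Jimbo, Miwa and Mukhin conjectured that it has a $q$-deformation in which both currents stay commutative, and found the integrability condition for $e(z)$ when $s=1$. We construct the deformation for all minimal models and find the integrability condition in general. It is a wheel condition whose ratios fill an $s\times r$ rectangle. We prove that it characterizes the $(k+1)$-point functions of $e(z)$.
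\end{abstract}
\maketitle

\section{Introduction}

On an integrable $\widehat{\mathfrak{sl}}_2$-module of level $k$, the current $e(z)$ commutes with itself and satisfies $e(z)^{k+1}=0$. In \cite[Section 5]{FJMM} this example was placed in the following family. Fix $k\ge2$ and $r,s\ge1$ such that
\[
p=k+s,\qquad p'=k+r
\]
are coprime. The $(p,p')$ minimal model of the $W_k$ algebra has simple currents $\varphi_0=1,\varphi_1,\dots,\varphi_{k-1}$. Multiplying by vertex operators of one boson, we obtain two commutative currents
\begin{equation}\label{ef0}
e(z)=V_+(z)\varphi_1(z),\qquad f(z)=V_-(z)\varphi_{k-1}(z).
\end{equation}
The algebra they generate is denoted by $\A^k_{k+s,k+r}$. The case $(s,r)=(1,2)$ is $\widehat{\mathfrak{sl}}_2$, and $r=s+1$ gives the unitary series.

Two problems were posed in \cite{FJMM}. The first is the conjecture that $\A^k_{k+s,k+r}$ can be $q$-deformed so that $e(z)$ and $f(z)$ stay commutative, while the pole of $e(z)f(w)$ splits into linear factors. The second is to find the integrability condition, that is, the relations among $k+1$ currents $e(z)$ which replace $e(z)^{k+1}=0$. That paper treats the current $e(z)$ for $s=1$, where the correlation functions are Macdonald polynomials.

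We solve both problems for all $k,s,r$. Let $u$ be an indeterminate, $\K=\C(u)$, and
\begin{equation}\label{res}
q_2=u^{p'},\qquad q_3=u^{-p},\qquad t=q_1^{-1}=q_2q_3 .
\end{equation}
Then $q_2^aq_3^b=1$ if and only if $(a,b)\in\Z(p,p')$. In particular $q_1^k=q_2^sq_3^r$. We say that $(z_0,\dots,z_k)$ is a \emph{wheel} if
\begin{equation}\label{wheel}
z_{j+1}=q_2^{a_j}q_3^{b_j}z_j\quad(j\in\Z/(k+1)),\qquad a_j,b_j\ge1,\quad \sum a_j=p,\quad\sum b_j=p'.
\end{equation}
The ratios $z_{j+1}/z_j$ then belong to the rectangle
\[
\cS=\{q_2^aq_3^b\mid 1\le a\le s,\ 1\le b\le r\}.
\]
For $s=1$ and $q=q_3$ we have $\cS=\{t,tq,\dots,tq^{r-1}\}$ and $t^{k+1}q^{r-1}=1$, so \eqref{wheel} is the condition of \cite{FJMM}.

We construct flat deformations of the modules of $\A^k_{k+s,k+r}$ on which
\begin{gather*}
[e(z),e(w)]=[f(z),f(w)]=0,\qquad \prod_{\sigma\in\cS}(w-\sigma z)\,[e(z),f(w)]=0,\\
e(z_0)e(z_1)\cdots e(z_k)=0\quad\text{for every wheel}.
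\end{gather*}
We also prove that $k+1$ currents $e(z)$ satisfy no further linear relations on the vacuum vector. The precise statement is Theorem \ref{main}. Every correlation function of $e(z)$ is an explicit finite sum over chains of cylindric plane partitions.

Macdonald operators, which are the main tool of \cite{FJMM}, are not available for $r,s\ge2$. We use instead operators which add a strip to a plane partition in one of the three coordinate directions. A matrix element of a product of currents $e(z)$ reduces to a matrix element of such operators in the first direction, on a finite set of boxes. On a wheel, $k+1$ operators in the first direction can be traded for $s-1$ operators in the second and $r-1$ in the third. These are too few to fill an $s\times r$ rectangle, and the matrix element vanishes.

Let us comment on earlier work. For $s=1$, the undeformed currents were studied in \cite{FJM1} when $k=2$, and their ground state correlators in \cite{ES}. Deformed extensions at generic level were introduced in \cite{H,FJM2}. In \cite{FJM2} an integrable quotient deforming $\A^k_{k+s,k+r}$ is stated as an expectation. We rely on the deformed minimal model modules of \cite{FFJMM}, and on the matrix elements of the Ext (or Mukad\'e) operator at generic parameters \cite{FOS}; see also \cite{CNO,N}. The idea of restricting these matrix elements in order to describe minimal models is due to \cite{AB,BF,BFS}, and we justify it in the case that we need. At generic parameters, our strip operators are a form of the commuting families of \cite{FHHSY,NS}. The role of the rectangle is familiar from super Macdonald polynomials \cite{SV}.

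The plan is as follows. In Section 2 we define $e(z)$ and state the main theorem. The relations are proved in Section 3, and the limit $u\to1$ is identified in Section 4. In Section 5 we show that for large $k$ the wheel condition does not characterize the vacuum functions of arbitrarily many currents.

\section{Deformed minimal models and the wheel condition}

\subsection{Preliminaries}
In this subsection $q_2,q_3$ and $y=(y_1,\dots,y_k)$ are independent variables, and $t=q_1^{-1}=q_2q_3$. Put $\kappa_m=(1-q_2^m)(1-q_3^m)$ and $\kappa=\kappa_1$. Let $\F(y)$ be the Fock space, with vacuum $\ket\emptyset$, of bosons $a_{i,m}$ ($1\le i\le k$, $m\neq0$). For $m>0$, the commutator $[a_{i,m},a_{j,-m}]$ is $-\kappa_m/m$ times $1$, $1-q_1^m$ or $0$, according as $i=j$, $i<j$ or $i>j$. Set
\begin{gather*}
\Lambda_i(x)=y_i:\exp\Bigl(\sum_{m\ne0}a_{i,m}x^{-m}\Bigr):\,,\qquad b_m=\sum_{i}t^{-(i-1)m}a_{i,m},\\
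X^{(j)}(x)=\sum_mX^{(j)}_mx^{-m}=\sum_{i_1<\dots<i_j}:\Lambda_{i_1}(x)\Lambda_{i_2}(tx)\cdots\Lambda_{i_j}(t^{j-1}x):\,.
\end{gather*}
The operators $X^{(j)}_m$ and $b_m$, which we call \emph{modes}, generate the deformed $W$ algebra of $\mathfrak{gl}_k$. We have $X^{(k)}(x)=y_1\cdots y_k:\exp(\sum b_mx^{-m}):$, and for $m>0$
\begin{equation}\label{bb}
[b_m,a_{i,-m}]=-\frac{\kappa_m}m,\quad [a_{i,m},b_{-m}]=-t^{(k-1)m}\frac{\kappa_m}m,\quad [b_m,b_{-m}]=-\frac{\kappa_m}m\sum_{i=0}^{k-1}t^{im}.
\end{equation}

For partitions $\la,\mu$, the Nekrasov factor is
\[
N_{\la,\mu}(x)=\prod_{(i,j)\in\la}\bigl(1-xq_2^{i-1-\mu'_j}q_3^{\la_i-j}\bigr)\prod_{(i,j)\in\mu}\bigl(1-xq_2^{\la'_j-i}q_3^{j-1-\mu_i}\bigr).
\]
From now on $\la,\mu$ are $k$-tuples of partitions, attached to parameters $y'$ and $y$ respectively. Put
\[
N(\la,\mu)=\prod_{i,j=1}^kN_{\la^{(i)},\mu^{(j)}}(ty'_i/y_j).
\]
The box $(a,c)$ of $\mu^{(i)}$ has weight $y_iq_2^{a-1}q_3^{c-1}$. Let $\chi_\mu$ be the sum of the weights of all boxes of $\mu$, and set $Y=\sum y_i$ and $\sK_\mu=Y-\kappa\chi_\mu$. For an integer combination of monomials $T=\sum n_ww$ with no constant term, write $[T]=\prod(1-w)^{n_w}$. Let $*$ invert all monomials. The standard expression of the Nekrasov factor as a character reads
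\begin{equation}\label{T}
N(\la,\mu)=[T(\la,\mu)],\qquad T(\la,\mu)=t\chi_\la Y^*+Y'\chi_\mu^*-\kappa\chi_\la\chi_\mu^* .
\end{equation}

We use the following known results.

\smallskip
\noindent(F1) \cite{O,N} The currents $X^{(j)}(x)$ satisfy quadratic relations whose coefficients are polynomials in $q_2^{\pm1}$, $q_3^{\pm1}$ and $(1-q_1^l)^{-1}$, $l\geq1$. By these relations, any monomial in the modes applied to $\ket\emptyset$ is a combination of monomials in the negative modes, with coefficients polynomial in the same quantities and in $y$. The same holds for $\bra\emptyset$ and positive modes.

\smallskip
\noindent(F2) \cite{FOS} There is a unique operator $A(z):\F(y)\to\F(y')$ such that $\bra\emptyset A(z)\ket\emptyset=1$ and
\begin{equation}\label{muk}
(1-z/x)X^{(j)}(x)A(z)=(1-q_1^jz/x)A(z)X^{(j)}(x)\qquad(1\le j\le k).
\end{equation}
The spaces $\F(y)$ and $\F(y)^*$ have bases $\ket\mu$ and $\bra\mu$ of eigenvectors of $X^{(1)}_0$ with eigenvalues $\sK_\mu$, such that
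\begin{equation}\label{nek}
\bra\la A(z)\ket\mu=\rho^{-|\la|}z^{|\la|-|\mu|}N(\la,\mu),\qquad\rho=\prod_iy'_i/y_i .
\end{equation}
The parameters $(q,t)$ of \cite{FOS} are our $(q_3,q_2^{-1})$, and we have absorbed monomial factors into the bases.
\smallskip

We record some consequences. Since $[b_m,X^{(j)}(x)]$ is a multiple of $x^mX^{(j)}(x)$, the commutator $[b_m,A(z)]$ satisfies \eqref{muk}. Hence it is proportional to $A(z)$. The case $j=k$ of \eqref{muk} determines the constants: for $m>0$,
\begin{equation}\label{bA}
[b_m,A(z)]=\frac{1-q_1^{km}\rho^{-m}}m z^mA(z),\qquad [A(z),b_{-m}]=\frac{t^{km}(1-\rho^m)}mz^{-m}A(z).
\end{equation}
By \eqref{bb}, for $y'=y$ the operator $A(z)$ is an exponential in the $b_{-m}$, which we denote by $A^0(z)$. For $y'=q_1y$ it is an exponential in the $b_m$ ($m>0$). Therefore $\langle\la|\mu\rangle=\delta_{\la\mu}N(\mu,\mu)$, and $b_{-1}$, $b_1$ add and remove one box. If $\la$ is $\mu$ with one more box, then $\bra\la b_{-1}\ket\mu$ and $\bra\mu b_1\ket\la$ are equal to $N(\la,\mu)$ at $y'=y$, up to monomials and factors $(1-q_i)^{\pm1}$.

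In terms of modes, \eqref{muk} reads
\begin{equation}\label{ward}
X^{(j)}_nA-zX^{(j)}_{n-1}A=AX^{(j)}_n-q_1^jzAX^{(j)}_{n-1}.
\end{equation}
Consider a matrix element of $A$. For $n\le0$, this relation removes a negative mode on the right of $A$, and lowers the degree of the vector. For $n\ge1$, it removes a positive mode on the left, and lowers the degree of the covector. The relations \eqref{bA} do the same for $b_m$. We refer to this procedure as the \emph{reduction}.

\subsection{Regularity at the resonance}
We now impose \eqref{res}. Let
\[
\cP=\Z^3/\Z(k,-s,-r),
\]
ordered by $v<v+\ep_i$, where $\ep_1,\ep_2,\ep_3$ are the unit vectors. Its elements are called boxes, and $v=(i,a,c)$ has weight $\chi_v=q_1^iq_2^aq_3^c$. Since $p$ and $p'$ are coprime,
\begin{equation}\label{diag}
\chi_v=\chi_{v'}\quad\Longleftrightarrow\quad v'-v\in\Z(1,1,1).
\end{equation}
A \emph{layer} is a set $\{i=\mathrm{const}\}$, and a \emph{column} is a set $v+\Z\ep_1$. A subset is \emph{convex} if with any $v\le v'$ it contains all boxes between them. An \emph{$i$-strip} is a convex set which contains no pair $v,v+\ep_i$.

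A \emph{label} is a pair of weakly decreasing integer sequences $(\alpha_i)_{i\in\Z}$, $(\gamma_i)_{i\in\Z}$ with $\alpha_{i+k}=\alpha_i-s$ and $\gamma_{i+k}=\gamma_i-r$. The \emph{vacuum label} has $\alpha_i=\gamma_i=0$ for $1\le i\le k$. Adding constants to the two sequences will not matter. Fix a label. For $n\in\Z$, let $V_n$ be the irreducible subquotient of $\F(y^{(n)})$ containing $\ket\emptyset$, where
\[
y_i^{(n)}=q_1^iq_2^{\alpha_i}q_3^{\gamma_{i-n}} .
\]
To a $k$-tuple $\la$, extended by $\la^{(i+k)}=\la^{(i)}$, we attach the subset of $\cP$
\[
I(\la)=\{(i,a,c)\mid a<\alpha_i\ \text{ or }\ c<\gamma_{i-n}+\la^{(i)}_{a-\alpha_i+1}\}.
\]
We call $\la$ \emph{admissible} for $V_n$ if $I(\la)$ is an order ideal of $\cP$.

The deformed $W$ algebra acts on $\F(y)$ through the quantum toroidal $\mathfrak{gl}_1$ algebra, with the highest weight of a tensor product of $k$ Fock modules \cite{FOS,N}. So the main results of \cite{FFJMM} take the following form.

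\smallskip
\noindent(F3) The graded dimension of $V_n$ is $\sum x^{|\la|}$, summed over admissible $\la$. It equals the graded dimension of $M_n\otimes(\text{Fock space of one boson})$. Here $M_n$ is the irreducible module of the $(p,p')$ minimal model given by the $\widehat{\mathfrak{sl}}_k$ weights $(\alpha_i-\alpha_{i+1})_i$ and $(\gamma_{i-n}-\gamma_{i-n+1})_i$, of levels $s$ and $r$.
\smallskip

Every irreducible module of the minimal model occurs in this way, and fusion with $\varphi_1$ takes $M_n$ to $M_{n+1}$ \cite{FKW,Ar}.

\begin{lem}\label{zero}
Let $\mu$ be admissible for $V_n$, and let $\la$ be admissible for $V_n$ or for $V_{n+1}$. Then $N(\la,\mu)\ne0$ if and only if $I(\mu)\subset I(\la)$ and the difference is a $1$-strip.
\end{lem}
\begin{proof}
First let $q_2,q_3$ be independent, let $\xi,\eta$ be partitions, and let $a,b\ge0$. The factor $N_{\xi,\eta}(q_2^{-a}q_3^{-b})$ vanishes if and only if some $(i,j)\in\xi$ has $\xi_i-j=b$ and $\eta'_j=i-a-1$. This happens if and only if $\xi_{l+a}>\eta_l+b$ for some $l\geq1$; for the converse direction, take the least such $l$ and $i=l+a$. In the same way, $N_{\xi,\eta}(q_2^{a+1}q_3^{b+1})=0$ if and only if $\eta_{l+a}>\xi_l+b$ for some $l$.

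Under \eqref{res}, the product $N(\la,\mu)$ vanishes if and only if some factor, with $i$ now running over $\Z$, vanishes for independent $q_2,q_3$. For $i>j$ the first criterion applies. The factor is non-zero exactly when layer $i$ of $I(\la)$, moved by $-(d,d)$ with $d=i-j-1$, lies in layer $j$ of $I(\mu)$. For $i\le j$ the second criterion applies. The factor is non-zero exactly when layer $j$ of $I(\mu)$ lies in layer $i$ of $I(\la)$, moved by $(d,d)$ with $d=j-i$. For order ideals, all these conditions follow from those with $d=0$. The latter say that $I(\mu)\subset I(\la)\subset I(\mu)+\ep_1$.
\end{proof}

\begin{prop}\label{desc}
The admissible vectors $\ket\la$ specialize to a basis of $V_n$. Formula \eqref{nek}, restricted to admissible $\la,\mu$, defines an operator $A(z):V_n\to V_{n+1}$ which satisfies \eqref{muk} and \eqref{bA} with $\rho=q_3^r$.
\end{prop}
\begin{proof}
Let $R$ be the local ring of the space of parameters $(q_2,q_3,y,y')$ at the $\K$-point given by \eqref{res}, $y=y^{(n)}$ and $y'=y^{(n+1)}$. Let $\mathcal M$ and $\mathcal M^*$ be the $R$-spans of the monomials in the modes applied to $\ket\emptyset$ and $\bra\emptyset$. Then $V_n$ is the quotient of $\mathcal M\otimes_R\K$ by the radical of the pairing with $\mathcal M^*$.

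We claim that $\ket\mu\in\mathcal M$ for admissible $\mu$. Remove a box from $\mu$ to get an admissible $\nu$. By Lemma \ref{zero}, the coefficient of $\ket\mu$ in $b_{-1}\ket\nu$ is a unit of $R$. The boxes which can be added to the diagrams of $\nu$ have distinct weights. Indeed, if $v$ and $v'=v+(j,j,j)$ were two of them with $j>0$, then $v\le v'-\ep_2\in I(\nu)$, which is absurd. So a polynomial in $X^{(1)}_0$ with coefficients in $R$ extracts $\ket\mu$ from $b_{-1}\ket\nu$, and the claim follows by induction. Similarly $\bra\mu\in\mathcal M^*$. Since $N(\mu,\mu)$ is a unit, the admissible vectors are independent in $V_n$. By (F3) they form a basis.

By (F1) and the reduction, the matrix elements of $A(z)$ between these lattices lie in $R[z^{\pm1}]$. It remains to show that their specializations vanish on the two radicals. The radicals are submodules. So, by the reduction again, it is enough to show that $\bra\emptyset A(z)$ kills the radical for $V_n$, and that $A(z)\ket\emptyset$ kills the radical for $V_{n+1}^*$. We may take $n=0$.

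Approach our point along the family $y'_i=q_3^{\gamma_{i-1}-\gamma_i}y_i$, with $q_2,q_3,y$ generic. On this family $N(\emptyset,\mu)=0$ unless $\mu^{(i)}_1\le\gamma_{i-1}-\gamma_i$ for all $i$, and every such $\mu$ is admissible. Hence, in each degree, $\bra\emptyset A(z)$ is a combination of admissible covectors with regular coefficients. It therefore kills the radical.

For $A(z)\ket\emptyset$ use the family $y'_i=q_1q_2^{\alpha_i-\alpha_{i-1}}y_{i-1}$, where $y_0=y_k$. It also passes through our point. On it $N(\la,\emptyset)=0$ unless each $\la^{(i)}$ has at most $\alpha_{i-1}-\alpha_i$ rows. Every such $\la$ is admissible, and we conclude in the same way.
\end{proof}

\subsection{Statement of the result}
Define integers $d_n$ by
\begin{equation}\label{dn}
d_0=0,\qquad d_{n+1}-d_n=\sum_{i=1}^k(\alpha_{i-1}-\alpha_i)(\gamma_{i-n-2}-\gamma_{i-n-1}).
\end{equation}
Then $d_{n+k}=d_n+rs$, and for the vacuum label $d_n=rs\lfloor n/k\rfloor$. On $V=\bigoplus_nV_n$ we set
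\[
e(z)|_{V_n}=z^{d_n}A(z).
\]
The current $f(z)$, which maps $V_n$ to $V_{n-1}$, is defined in \eqref{f} below.

For the vacuum label, let $C_n$ be the span of the functions $\bra\la e(z_1)\cdots e(z_n)\ket\emptyset$, where $\ket\emptyset\in V_0$. Let $J_n$ be the ideal of symmetric polynomials in $n$ variables over $\K$ which vanish whenever $k+1$ of the variables form a wheel.

\begin{thm}\label{main}
For every label the following hold.
\begin{enumerate}
\item[(a)] $[e(z),e(w)]=[f(z),f(w)]=0$. Each matrix element of $e(z)f(w)$, and the same matrix element of $f(w)e(z)$, are expansions of one rational function. It has the form $\Phi(z,w)/\prod_{\sigma\in\cS}(w-\sigma z)$ with $\Phi$ a Laurent polynomial.
\item[(b)] $e(z_0)\cdots e(z_k)=0$ on $V$ for every wheel $(z_0,\dots,z_k)$.
\item[(c)] For the vacuum label, $C_n$ is an ideal contained in $J_n$, and $C_{k+1}=J_{k+1}$.
\item[(d)] The space $V$ has a graded basis in which $e(z)$ and $f(z)$ are regular at $u=1$. At $u=1$ it becomes the $\A^k_{k+s,k+r}$-module $\bigoplus_nM_n\otimes(\text{Fock space})$. The two currents become \eqref{ef0}, up to non-zero constants on each $V_n$ and overall powers of $z$.
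\end{enumerate}
\end{thm}

In particular, every vacuum correlation function of $e(z)$ in the undeformed algebra is a limit of polynomials satisfying the wheel condition.

\section{Proof of the relations}

\subsection{Strip operators}
Let $\{i,l,l'\}=\{1,2,3\}$ and
\[
\omega_i(x)=\frac{(1-q_lx)(1-q_{l'}x)}{(1-x)(1-x/q_i)} .
\]
Then
\begin{equation}\label{om}
\omega_i(q_i/x)=\omega_i(x),\qquad \frac{\omega_i(1/x)}{\omega_i(x)}=\theta(x):=\prod_{j=1}^3\frac{1-x/q_j}{1-q_jx}.
\end{equation}
By \eqref{diag}, $\theta(\chi_{v'}/\chi_v)$ is finite and non-zero if $v,v'$ are incomparable. An $i$-strip contains no pair with $v'\ge v+\ep_i$. So \eqref{diag} also shows that, for distinct boxes of an $i$-strip,
\begin{equation}\label{str}
\chi_{v'}\ne\chi_v,\qquad \chi_{v'}=\chi_v/q_i\iff v'=v+\ep_l+\ep_{l'},\qquad \chi_{v'}=q_l\chi_v\iff v'=v+\ep_l .
\end{equation}
In particular $\omega_i(\chi_{v'}/\chi_v)$ is finite and non-zero unless $v'<v$.

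Let $B\subset\cP$ be a finite convex set, and fix a linear extension $\prec$ of its order. Consider the vector space whose basis is the set of order ideals of $B$. If $I$ and $I\cup\{v\}$ are ideals and $v\notin I$, put
\[
E(I,v)=\prod_{v'\in I,\ v\prec v'}\theta(\chi_{v'}/\chi_v).
\]
Let $I\subset J$ be ideals such that $J\setminus I$ is an $i$-strip. List its boxes as $v_1,\dots,v_d$, compatibly with the partial order, and put
\begin{equation}\label{H}
H_i(z)_{J,I}=\bigl((1-q_i)z\bigr)^d\prod_{a=1}^dE(I\cup\{v_1,\dots,v_{a-1}\},v_a)\prod_{a<b}\omega_i(\chi_{v_b}/\chi_{v_a})^{-1}.
\end{equation}
This is non-zero. By \eqref{om} it does not change when two adjacent incomparable boxes are exchanged, so it does not depend on the listing. All other matrix elements of $H_i(z)$ are defined to be zero.

\begin{lem}\label{strip}
A product $\prod_aH_{i_a}(z_a)$ depends only on the rational function $\prod_a(1+q_{i_a}z_a\tau)/(1+z_a\tau)$ of $\tau$. In particular, all the operators $H_i(z)$ commute.
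\end{lem}
\begin{proof}
Let $E_m$ ($m=0,1$) send $I$ to $\sum_v\chi_v^mE(I,v)\,(I\cup\{v\})$. Let $Z$ act on $I$ by the scalar $\sum_{v\in I}\chi_v$. We first show that $H=H_i(z)$ satisfies
\begin{equation}\label{HE}
[E_0,H]=0,\qquad [Z,H]=z(E_1H-q_iHE_1).
\end{equation}
We compare matrix elements from $I$ to $J$, and put $D=J\setminus I\neq\emptyset$.

Suppose that $D$ is an $i$-strip. Let $g(x)=\prod_{v\in D}\omega_i(\chi_v/x)$. By \eqref{str}, the order of the pole of $g$ at $\chi_v$ is
\[
1+\#\bigl(D\cap\{v-\ep_l-\ep_{l'}\}\bigr)-\#\bigl(D\cap\{v-\ep_l,\,v-\ep_{l'}\}\bigr).
\]
By convexity it is $1$ if $v$ is minimal in $D$, and at most $0$ otherwise. In the same way, $g$ has a pole at $\chi_v/q_i$ exactly when $v$ is maximal, and this pole is simple. Put $c=(1-q_l)(1-q_{l'})/(1-q_i^{-1})$. The residues of $g(x)\,dx/x$ at these two kinds of poles are
\[
c\prod_{v'\ne v}\omega_i(\chi_{v'}/\chi_v)\qquad\text{and}\qquad -c\prod_{v'\ne v}\omega_i(\chi_v/\chi_{v'}).
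\]
Hence the sum of the residues of $x^mg(x)\,dx/x$ in $\C^\times$ equals
\[
c\,(1-q_i)z\,(HE_m-q_i^{-m}E_mH)_{J,I}\big/H_{J,I}.
\]
On the other hand $g(0)=1$, and $g(x)=1+(1-q_l)(1-q_{l'})\sum_{v\in D}\chi_v/x+\cdots$ at infinity. The residue theorem gives \eqref{HE}.

Suppose that $D$ is not an $i$-strip. Then $H_{J,I}=0$, and the other terms vanish unless $D$ contains exactly one pair $v,v+\ep_i$. In that case convexity shows that $v$ is minimal and $v+\ep_i$ is maximal in $D$. Each of $(HE_0)_{J,I}$ and $(E_0H)_{J,I}$ is a single term. List $v$ first and $v+\ep_i$ last. The two terms are equal because $\omega_i(q_i\chi_v/\chi_{v'})=\omega_i(\chi_{v'}/\chi_v)$. Replacing $E_0$ by $E_1$ multiplies them by $\chi_v$ and $q_i\chi_v$ respectively. This proves \eqref{HE}.

Now let $\tau=\operatorname{ad}E_0$, which is nilpotent. We have $\tau Z=-E_1$, and $\tau$ commutes with conjugation by $H$. So \eqref{HE} gives
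\[
H^{-1}ZH=\frac{1+q_iz\tau}{1+z\tau}\,Z .
\]
If two products have the same rational function, their quotient therefore commutes with $Z$. The quotient is the identity plus an operator which strictly enlarges ideals. For $I\subsetneq J$ the eigenvalues of $Z$ differ by a non-empty sum of powers of $u$. Hence the quotient is the identity.
\end{proof}

\subsection{Commutativity of $e(z)$}
Let $I\subset J$ be order ideals of $\cP$, or of $B$, such that $D=J\setminus I$ has at most two boxes in each column. Write $D=D^-\sqcup F\sqcup D^+$. Here $D^-$ and $D^+=D^-+\ep_1$ consist of the lower and the upper boxes of the columns with two boxes. The boxes of $F$ will be called \emph{free}.

If $v\le v'$ in $D$ and $v'\in D^-$, then $v+\ep_1\in D$. So $D^-$ is closed downwards in $D$, and likewise $D^+$ is closed upwards. It follows that $F$ is a $1$-strip. It also follows that the ideals which cut $D$ into two $1$-strips are exactly the sets $I\cup D^-\cup F_1$, where $F_1$ is an ideal of $F$. When $F$ is finite, put $F_2=F\setminus F_1$ and
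\[
\Omega(F_1;z,w)=z^{|F_2|}w^{|F_1|}\prod_{v\in F_1,\ v'\in F_2}\omega_1(\chi_{v'}/\chi_v).
\]

\begin{lem}\label{two}
In each of the following cases, the term of the matrix element which corresponds to $F_1$ equals $C(zw)^d\,\Omega(F_1;z,w)$, where $C\neq0$ and $d$ do not depend on $F_1$.
\begin{enumerate}
\item[(i)] The matrix element is $(H_1(z)H_1(w))_{J,I}$.
\item[(ii)] The matrix element is $\bra\pi e(z)e(w)\ket\nu$, with $I=I(\nu)$ and $J=I(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) List the boxes in the order $D^-,F_1,F_2,D^+$. Let $v\in D^-$ and $v'\in F$. If $v'\in F_1$, then \eqref{H} contains the factor $\omega_1(\chi_{v'}/\chi_v)^{-1}$. If $v'\in F_2$, it contains $\omega_1(q_1\chi_v/\chi_{v'})^{-1}$, which is the same. If we had the factors $\omega_1^{-1}$ for all pairs in $F$, their product with the factors $E$ would not depend on the listing of $F$. Exactly the factors for pairs in $F_1\times F_2$ are missing.

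(ii) Let $\nu$ belong to $V_n$. The columns form a cylinder $\Z^2/\Z(s,r)$. Outside a finite set of columns, $D$ has two boxes in each column at one end of the cylinder, and none at the other end. So $F$ is finite. By Lemma \ref{zero}, the intermediate states $\mu$ are given by $I(\mu)=I\cup D^-\cup F_1$. Let $\mu_0$ and $\mu_1$ correspond to $F_1=\emptyset$ and $F_1=F$.

We identify a set of boxes with the sum of its weights in $\Z((u))$. Summing geometric series in $q_2$, we find that $U:=\kappa D^-$ is a Laurent polynomial and that
\begin{equation}\label{U}
\sK_\nu-\sK_{\mu_0}=U,\qquad \sK_{\mu_0}-\sK_{\mu_1}=\kappa F,\qquad \sK_{\mu_1}-\sK_\pi=q_1U .
\end{equation}
The term for $\mu$ is a constant times
\[
z^{d_{n+1}+|\pi|-|\mu|}\,w^{d_n+|\mu|-|\nu|}\,q_3^{-r|\mu|}\,\bigl[T(\pi,\mu)+T(\mu,\nu)-T(\mu,\mu)\bigr].
\]
We use \eqref{T}, \eqref{U} and $\kappa^*=q_1\kappa$. When $\mu_0$ is replaced by $\mu$, the expression in brackets increases by
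\[
F_1^*(\sK_\pi-\sK_{\mu_0})+tF_1(\sK_\nu-\sK_{\mu_0})^*+\kappa F_1F_1^*=-\kappa F_1^*F_2+\phi^*-\phi,
\]
where $\phi=q_1UF_1^*$. The first summand gives the product in $\Omega$.

The polynomial $\phi=\kappa^*D^-F_1^*$ has no constant term. Otherwise, by \eqref{diag}, $D^-$ would contain a box $v+\ep+(j,j,j)$ with $v\in F$ and $\ep\in\{0,\ep_2,\ep_3,\ep_2+\ep_3\}$. For $j\ge0$ this forces $v+\ep_1\in D$, and for $j<0$ it forces $v-\ep_1\in D$. Both are impossible.

Write $U=\sum n_ww$. The first equation in \eqref{U} gives $\sum n_w=0$ and $\prod w^{n_w}=\prod_i y^{(n)}_i/y_i^{(n+1)}=q_3^{-r}$. Since $(1-w^{-1})/(1-w)=-w^{-1}$, we get $[\phi^*-\phi]=q_3^{r|F_1|}$. This cancels the dependence of $q_3^{-r|\mu|}$ on $F_1$.

Finally, \eqref{U} gives $\sK_{\mu_1}-\sK_\pi=q_1(\sK_\nu-\sK_{\mu_0})$, that is,
\[
\kappa\bigl(\chi_\pi-\chi_{\mu_1}-q_1\chi_{\mu_0}+q_1\chi_\nu\bigr)=\sum_{i=1}^kq_1^i\bigl(q_2^{\alpha_{i-1}}-q_2^{\alpha_i}\bigr)\bigl(q_3^{\gamma_{i-n-1}}-q_3^{\gamma_{i-n-2}}\bigr).
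\]
Divide by $\kappa$ and set $u=1$. By \eqref{dn} we obtain $d_{n+1}+|\pi|-|\mu_1|=d_n+|\mu_0|-|\nu|$. This common value is $d$.
\end{proof}

Apply Lemma \ref{strip} and Lemma \ref{two}(i) with $B=J=F$ and $I=\emptyset$. They show that $\sum_{F_1}\Omega(F_1;z,w)$ is symmetric in $z,w$. By Lemma \ref{two}(ii), we conclude that $[e(z),e(w)]=0$. All matrix elements of products of currents $e(z)$ are therefore symmetric Laurent polynomials.

\subsection{Proof of the wheel condition}\label{sec:wheel}
We prove Theorem \ref{main}(b) in three steps.

\medskip\noindent{\bf a) The vacuum vector.}
Take the vacuum label, and consider
\[
G_\pi=\bra\pi e(z_k)\cdots e(z_0)\ket\emptyset,\qquad \ket\emptyset\in V_0 .
\]
By Lemma \ref{zero} we may assume that $I(\emptyset)\subset I(\pi)\subset I(\emptyset)+(k+1)\ep_1$. Put $D=I(\pi)\setminus I(\emptyset)$, and call a column \emph{full} if it contains $k+1$ boxes of $D$.

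Each box has a unique representative $(i,a,c)$ with $0\le a<s$. Define $\ell_{i,a}$ by the condition that $(i,a,c)\in I(\pi)$ if and only if $c<\ell_{i,a}$. These numbers decrease weakly in $i$ and in $a$, and $\ell_{i,a}=\gamma_{i-k-1}$ for $i\ge k+2$. Since $(k+1,0,c)=(1,s,c+r)$ in $\cP$, we also have
\begin{equation}\label{cyl}
\ell_{1,s-1}\ge\ell_{k+1,0}+r .
\end{equation}
The column $(a,c)$ is full if and only if $c<\ell_{k+1,a}$. The remaining boxes of $D$ form the finite set
\[
B=\{(i,a,c)\mid 1\le i\le k,\ 0\le a<s,\ \ell_{k+1,a}\le c<\ell_{i,a}\}.
\]
It is convex in $\Z^3$. None of its boxes is comparable in $\Z^3$ with a box of a translate of $B$ by a non-zero multiple of $(k,-s,-r)$. So $B$ is convex in $\cP$. By \eqref{cyl}, it contains a rectangle $\{v+a\ep_2+c\ep_3\mid 0\le a<s,\ 0\le c<r\}$.

The terms of $G_\pi$ correspond to fillings of $D$ by $0,\dots,k$ which increase weakly in $\cP$ and strictly along columns. On the full columns the filling is forced, and it imposes no condition on $B$. Indeed, let $v'$ be the box of a full column which carries the entry $j$. A box $v\le v'$ of $D$ has at least $k-j$ boxes of $D$ above it in its own column, so its entry is at most $j$. In the same way a box $v\ge v'$ has entry at least $j$. Thus the terms of $G_\pi$ are in bijection with the terms of $(H_1(z_k)\cdots H_1(z_0))_{B,\emptyset}$.

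Any filling of $B$ can be brought to the one with $i-1$ in layer $i$, by lowering one entry by $1$ at a time. Such a move changes a single intermediate state. The free boxes for the two adjacent steps are the same in $D$ and in $B$, because a full column contributes one box to each step. By Lemma \ref{two}, the move multiplies the two corresponding terms by the same factor. Hence
\begin{equation}\label{GH}
G_\pi=(\text{non-zero monomial})\cdot\bigl(H_1(z_k)\cdots H_1(z_0)\bigr)_{B,\emptyset}.
\end{equation}

Now let $(z_0,\dots,z_k)$ be a wheel. Then $q_1z_{j+1}=q_2^{a_j-1}q_3^{b_j-1}z_j$. So $(1+q_1z_{j+1}\tau)/(1+z_j\tau)$ is a telescoping product of $a_j-1$ factors of the form $(1+q_2x\tau)/(1+x\tau)$ and $b_j-1$ factors of the form $(1+q_3x\tau)/(1+x\tau)$. We have $\sum(a_j-1)=s-1$ and $\sum(b_j-1)=r-1$. By Lemma \ref{strip},
\[
H_1(z_k)\cdots H_1(z_0)=H_3(x'_1)\cdots H_3(x'_{r-1})\,H_2(x_1)\cdots H_2(x_{s-1})
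\]
for suitable $x_a,x'_b$. The $s-1$ successive $2$-strips cannot reach the last row $a=s-1$ of the rectangle. The $r-1$ successive $3$-strips cannot cover the $r$ boxes of that row. Therefore $G_\pi=0$.

\medskip\noindent{\bf b) The vacuum label.}
Fix the ratios in a wheel, and let $V'\subset V$ be the common kernel of the coefficients of $e(z_0)\cdots e(z_k)$. For $\xi\in V'$, the relation \eqref{muk} shows that $e(z_0)\cdots e(z_k)X^{(j)}(x)\xi$ is killed by a non-zero polynomial in $x^{-1}$. As it is a Laurent series in $x$, it vanishes. So $V'$ is stable under the $X^{(j)}_m$, and by \eqref{bA} also under the $b_m$. By commutativity it is stable under $e(z)$.

By step a), $V'$ contains $\ket\emptyset\in V_0$. Since the $V_n$ are irreducible and $e(z)\neq0$ on each of them, $V'$ contains $V_n$ for all $n\ge0$. The case $n<0$ follows, because $y^{(n+k)}=q_3^ry^{(n)}$ and the construction is periodic in $n$ up to powers of $z$.

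\medskip\noindent{\bf c) An arbitrary label.}
Consider a non-zero matrix element $\bra\pi e(z_k)\cdots e(z_0)\ket\nu$. For a column $C$, let $\delta(C)$ be the number of boxes of $I(\pi)\setminus I(\nu)$ in $C$. Choose a finite band of the cylinder of columns which contains in its interior every place where $\delta$ changes. Then $\delta=k+1$ on one side of the band, and $\delta=0$ on the other.

Translate the vacuum label so that its ideal $I_0=I(\emptyset)$ in $V_0$ lies in $I(\nu)$. Let $I_1$ be the ideal obtained by adding the same large square to each of the layers $1,\dots,k$ of $I_0$. Then $I(\nu)\cap I_1=I(\nu')$ for an admissible $\nu'$ of the vacuum label, and $I(\nu')$ agrees with $I(\nu)$ on the band. Add $\delta(C)$ boxes to each column $C$ of $I(\nu')$. The result is an ideal, since it agrees with $I(\pi)$ on the band and $\delta$ is constant on each side. It has the form $I(\pi')$, with $\pi'$ admissible for $V_{k+1}$.

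The fillings for $(\pi,\nu)$ and for $(\pi',\nu')$ correspond to each other, with the same free boxes. They are connected by changing one entry at a time. By Lemma \ref{two}(ii), the two matrix elements differ by a monomial factor. So the first vanishes on wheels by step b). This proves Theorem \ref{main}(b).

\subsection{Comparison of dimensions}
We prove Theorem \ref{main}(c). Since $e(z)\ket\emptyset$ has no negative powers of $z$, the elements of $C_n$ are symmetric polynomials. By \eqref{bA}, the modes $b_m$ with $m>0$ act on them as non-zero multiples of the power sums. So $C_n$ is an ideal, and $C_n\subset J_n$ by (b).

Let $\eta$ be a partition with $s$ rows, all of length between $r$ and $r+k-1$. Take $\pi^{(1)}=\eta-(r^s)$ and $\pi^{(i)}=\emptyset$ for $i>1$. Then $B$ is the diagram of $\eta$, placed in one layer. Both $G_\pi$ and the matrix element in \eqref{GH} are symmetric of degree $|\eta|$, so the monomial in \eqref{GH} is a constant. Hence $C_{k+1}$ contains
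\[
P_\eta=\sum_{\mathsf T}\prod_{v\in\eta}z_{\mathsf T(v)}\prod_{\mathsf T(v)<\mathsf T(v')}\omega_1(\chi_{v'}/\chi_v),
\]
where $\mathsf T$ runs over the weakly increasing fillings of $\eta$ by $0,\dots,k$.

Let $u$ tend to a primitive $p'$-th root of unity. Then $q_2\to1$, and $q_3$ tends to a primitive $p'$-th root of unity. Since $\eta_1<p'$, the factor $\omega_1(\chi_{v'}/\chi_v)$ tends to $1$, with two exceptions. It tends to $(d+1)/d$ if $v'=v+d\ep_2$, and to $d/(d+1)$ if $v'=v+d\ep_2-\ep_3$. In both cases $d\ge1$.

Let $n_{c,j}$ be the number of entries $\le j$ in the $c$-th column of the Young diagram $\eta$, and put $n_{0,j}=s$. The exceptional factors telescope. Up to a non-zero constant depending only on $\eta$, the coefficient of $\mathsf T$ tends to
\[
\prod_{c\ge1}\prod_{j=0}^k\binom{n_{c-1,j}-n_{c,j-1}}{n_{c,j}-n_{c,j-1}} .
\]
This is the number of $s$-tuples of weakly increasing sequences in which exactly $n_{c,j}$ sequences have a $c$-th entry $\le j$. The lengths of these sequences form a permutation of $\eta$. So $P_\eta$ tends to a non-zero multiple of $h_{\eta_1}\cdots h_{\eta_s}$, where $h_l$ is the complete symmetric polynomial.

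Let $\mathrm{Sym}$ be the ring of symmetric polynomials in $z_0,\dots,z_k$. Let $\mathfrak a$ be its ideal generated by the $P_\eta$, and put $\Pi=z_0\cdots z_k$. In $k$ variables, $h_r,\dots,h_{r+k-1}$ is a regular sequence. Its quotient is the cohomology ring of a Grassmannian, of dimension $\binom{p'-1}k$. The $s$-th power of this ideal therefore has codimension
\[
N=\binom{p-1}k\binom{p'-1}k .
\]
By semicontinuity, $\dim\mathrm{Sym}/(\mathfrak a,\Pi)\le N$. So $\mathrm{Sym}/\mathfrak a$ is generated by $N$ elements over $\K[\Pi]$.

On the other hand, $\mathrm{Sym}/J_{k+1}$ is torsion free over $\K[\Pi]$. Its rank is the number of unordered wheels with $\Pi=1$ over $\overline\K$. There are $N$ choices of $(a_j),(b_j)$ in \eqref{wheel}, and for each of them $k+1$ choices of $z_0$. The exponents are determined by the unordered wheel together with the choice of its element $z_0$. So each unordered wheel is counted $k+1$ times, and the rank is $N$. Hence the surjection $\mathrm{Sym}/\mathfrak a\to\mathrm{Sym}/J_{k+1}$ is bijective, and $\mathfrak a=C_{k+1}=J_{k+1}$.

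\subsection{The current $f(z)$}
Put $G(z,w)=\prod_{\sigma\in\cS}(w-\sigma z)$ and $c_0=\prod_{\sigma\in\cS}(-\sigma)$. Note that $\cS^{-1}=t^{k-1}\cS$. The spaces $\F(y^{(n)})$ and $\F(y^{(n+k)})$ differ only by a rescaling of the $X^{(j)}$. This gives an isomorphism $V_n\to V_{n+k}$ which commutes with the $b_m$ and with $A(z)$. Let $\iota$ be $c_0^{-n}$ times this isomorphism, so that $e(z)\iota=c_0z^{rs}\iota\,e(z)$. Set
\[
\Gamma_-(w)=\exp\Bigl(-\sum_{m>0}\frac{1-q_2^{sm}}{\kappa_m}b_{-m}w^m\Bigr),\quad
\Gamma_+(w)=\exp\Bigl(-\sum_{m>0}\frac{t^m(1-q_3^{rm})}{\kappa_m}b_mw^{-m}\Bigr).
\]
From \eqref{bb} and \eqref{bA} we obtain
\begin{gather*}
\Gamma_+(w)e(z)=w^{-rs}G(z,w)\,e(z)\Gamma_+(w),\qquad e(z)\Gamma_-(w)\iota=G(z,w)\,\Gamma_-(w)\iota\,e(z),\\
\Gamma_+(w)\Gamma_-(w')=\prod_{i=0}^{k-1}w^{-rs}G(t^iw',w)\cdot\Gamma_-(w')\Gamma_+(w).
\end{gather*}
Let $C(w)=e(w)e(tw)\cdots e(t^{k-2}w)$, and define
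\begin{equation}\label{f}
f(w)|_{V_n}=w^{-rsn}\,\Gamma_-(w)^{-1}\iota^{-1}C(w)\,\Gamma_+(w)^{-1}.
\end{equation}
On $V_n$, both $e(z)f(w)$ and $f(w)e(z)$ are expansions of
\[
G(z,w)^{-1}\,w^{-rsn}\,\Gamma_-(w)^{-1}\iota^{-1}e(z)C(w)\,\Gamma_+(w)^{-1}.
\]
This proves the statement about poles in Theorem \ref{main}(a).

In the same way, $f(w)f(w')$ is the product of the symmetric expression
\[
(ww')^{-rsn}\,\Gamma_-(w)^{-1}\Gamma_-(w')^{-1}\iota^{-2}\,C(w)C(w')\,\Gamma_+(w)^{-1}\Gamma_+(w')^{-1}
\]
and an expansion of the function
\begin{equation}\label{pre}
\frac{\prod_{i=0}^{k-1}G(t^iw',w)}{\prod_{i=0}^{k-2}G(t^iw',w)G(t^iw,w')}=\frac{\mathrm{const}}{\prod_{i=1}^{k-2}G(t^iw,w')} .
\end{equation}
The roots $w/w'$ of the numerator on the left are stable under inversion and differ from $\pm1$. So \eqref{pre} is symmetric in $w,w'$. It remains to show that the matrix elements of $C(w)C(w')$ are divisible by the denominator on the right.

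Fix $w$, and let $\Phi(x_0,\dots,x_{k-2})$ be a matrix element of $C(w)e(x_0)\cdots e(x_{k-2})$. Consider the points $q_2^aq_3^bt^{k-2}w$ with $1\le a\le s+1$ and $1\le b\le r+1$. Two of them with $a<a'$ and $b<b'$ complete $w,tw,\dots,t^{k-2}w$ to a wheel.

Suppose that $w'/w=\zeta$ is a root of multiplicity $m$ of the denominator. Then $\zeta\in t^i\cS$ for $m$ values of $i\in[1,k-2]$. For each of them, put $j=k-2-i$. Both $t^j\zeta w$ and $t^{j+1}\zeta w$ are among the points just described. So at least $m+1$ of the values $t^j\zeta w$ ($0\le j\le k-2$) are among these points. As $k-2<p-s$, they lie on one diagonal $a-b=\mathrm{const}$, and any two of them complete a wheel.

By (b), $\Phi$ vanishes whenever two of the corresponding $m+1$ variables $x_j$ take their values $t^j\zeta w$. Hence every monomial of the Taylor expansion of $\Phi$ at $x_j=t^j\zeta w$ contains at least $m$ of these variables. So $\Phi(w',tw',\dots,t^{k-2}w')$ vanishes to order at least $m$ at $w'=\zeta w$. Therefore $[f(w),f(w')]=0$, and Theorem \ref{main}(a) is proved.

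\section{The conformal limit}

We prove Theorem \ref{main}(d). Let $\mathcal O\subset\K$ be the local ring at $u=1$, and put $\hbar=u-1$. The bosons $a_{i,m}/\hbar$ have commutators in $\mathcal O$. At $\hbar=0$ they become free bosons with commutators $mpp'\delta_{ij}$.

Let $\mathsf D$ be the shift $x\mapsto tx$, and put $\nabla=(1-\mathsf D)/\hbar$. Define
\[
\cL=\hbar^{-k}\sum_{j=0}^k(-1)^jX^{(j)}(x)\mathsf D^j
=\;:\prod_{i=1}^k\Bigl(\Lambda_i(x)\nabla+\frac{1-\Lambda_i(x)}\hbar\Bigr):\;=\sum_{j=0}^kW_j(x)\nabla^{k-j},
\]
where $X^{(0)}=1$. The currents $W_j(x)$ are linear combinations of the $X^{(i)}(x)$, and they are regular at $\hbar=0$. In the limit, $\cL$ becomes $x^k$ times the Miura operator
\[
:(\varepsilon\partial_x-J_1(x))\cdots(\varepsilon\partial_x-J_k(x)):\,,\qquad\varepsilon=p-p' .
\]
Its coefficients generate the product of a Heisenberg algebra and the $W_k$ algebra with the central charge of the $(p,p')$ model. The highest weight determined by $y^{(n)}$ becomes that of $\overline V_n=M_n\otimes(\text{Fock space})$.

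\medskip\noindent{\bf a) The lattice.}
In each degree, choose monomials in the negative modes of the $W_j$ which give a basis of $\overline V_n$. Choose likewise monomials in the positive modes which give a basis of its dual. Their pairings are computed in the Fock space. So they form a matrix over $\mathcal O$ which is invertible at $\hbar=0$. By (F3), the same monomials give bases of $V_n$ and $V_n^*$.

Let $L_n$ be the $\mathcal O$-span of the first basis. It consists of all vectors whose pairings with the second basis lie in $\mathcal O$. Hence $L_n$ is stable under the modes of the $W_j$ and under $b_m/\hbar$, and $L_n/\hbar L_n=\overline V_n$.

\medskip\noindent{\bf b) Regularity.}
The relations \eqref{muk} are equivalent to the identity of difference operators
\begin{equation}\label{LA}
(1-z/x)\,\cL\,A(z)=A(z)\,\cL\circ(1-z/x).
\end{equation}
We have $\nabla\circ x^{-1}=x^{-1}\bigl(q_1\nabla+(1-q_1)/\hbar\bigr)$. So \eqref{LA} reads
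\[
(1-z/x)W_j(x)A=(1-q_1^{k-j}z/x)AW_j(x)+\frac zx\sum_{i<j}c_{ij}AW_i(x),\qquad c_{ij}\in\mathcal O .
\]
We apply the reduction to these relations, with an additional induction on $j$. It shows that $A(z)$ maps $L_n$ to $L_{n+1}$. It also shows that the limit $\overline A(z):\overline V_n\to\overline V_{n+1}$ is, up to a scalar, the only solution of the limit of \eqref{LA}.

\medskip\noindent{\bf c) Identification.}
For the vacuum label, the passage from $y^{(0)}$ to $y^{(1)}$ changes only one end of the string $q_1,\dots,q_1^k$. Thus the highest weight vector of the simple current $\varphi_1$, with a suitable Heisenberg charge, is realized as a Fock vector on which only $J_k$ has a non-zero momentum.

Let $\mathcal Y(z):\overline V_n\to\overline V_{n+1}$ be the intertwining operator attached to this vector. The singular part of its operator product with the Miura operator is a differential operator composed on the right with $(x-z)^{-1}$. Therefore $\mathcal Y(z)$ commutes with the limit of $\cL\circ(1-z/x)$.

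The exponential $A^0(z)$ of Section 2.1 satisfies \eqref{LA} on each $V_n$. It follows that $\overline{A^0}(z)\mathcal Y(z)$ satisfies the limit of \eqref{LA}. By uniqueness, it equals $\overline A(z)$ up to a constant and a power of $z$. So $\overline A(z)$ is the product of $\varphi_1(z)$ and a vertex operator of the Heisenberg algebra.

By \eqref{bb} and \eqref{bA}, this vertex operator has self-contraction $(1-w/z)^{rs/k}$. Rescale the positive and the negative Heisenberg modes by mutually inverse constants. Then it becomes $V_+(z)$. The limit of $e(z)$ and the current $e(z)$ of \eqref{ef0} are both commutative. Hence the power of $z$ by which they differ does not depend on $n$.

Finally, $\Gamma_\pm(w)$ and $\iota^{\pm1}$ preserve the lattices, so $f(w)$ is regular at $u=1$. Up to constants and the zero modes, $\Gamma_-(w)\iota\,\Gamma_+(w)$ tends to $:V_+(w)^k:$, and $C(w)$ tends to $e(w)^{k-1}=\varphi_{k-1}(w):V_+(w)^{k-1}:$. So \eqref{f} tends to $V_-(w)\varphi_{k-1}(w)$, up to constants. The power of $w$ is fixed as before by commutativity. This completes the proof of Theorem \ref{main}.

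\section{Discussions}

For $s=1$, the ideal $J_n$ is spanned by admissible Macdonald polynomials for every $n$ \cite{FJMM}. One might hope that in general $C_n=J_n$ for every $n$. We have proved this for $n=k+1$. It fails for larger $n$.

\begin{prop}
Let $k\ge17$. If $r$ and $s$ are sufficiently large, then $C_{2k}\ne J_{2k}$.
\end{prop}
\begin{proof}
A non-zero homogeneous element of $C_{2k}$ has degree at least $d_0+\dots+d_{2k-1}=krs$. Put $d=16rs$, and let $r,s\to\infty$. The space of symmetric polynomials of degree $d$ in $2k$ variables has dimension asymptotic to $d^{2k-1}/((2k)!\,(2k-1)!)$.

Up to scaling, there are $N/(k+1)\sim(rs)^k/((k+1)\,k!^2)$ unordered wheels. Vanishing on one of them, with $k-1$ further free variables, imposes asymptotically at most $d^{k-1}/(k-1)!^2$ linear conditions. The ratio of the number of conditions to the dimension is therefore asymptotically at most
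\[
16^{-k}\,\frac k{k+1}\binom{2k}k\binom{2k-1}k<1 .
\]
So $J_{2k}$ has a non-zero element of degree $16rs<krs$.
\end{proof}

This obstruction concerns polynomials of low degree, and it disappears once the variables are inverted. We do not know whether the matrix elements of $e(z_1)\cdots e(z_n)$ between arbitrary vectors of the vacuum module span all symmetric Laurent polynomials satisfying the wheel condition. For $n=k+1$ they do, by Theorem \ref{main}(b),(c) and the relation $e(z)\iota=c_0z^{rs}\iota\,e(z)$.

\end{document}
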